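# A short proof of the growth theorem for ℕ-weighted tree automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallot, Lhote and Nguyễn proved that an ℕ-weighted tree automaton grows either exponentially or as $\Theta(n^k)$, that the two cases can be distinguished in quadratic time, and that $k$ can be computed in cubic time. Their proof imports a characterisation of bounded automata. We give a shorter proof of the full theorem that imports no result about ambiguity or boundedness. Its main step applies Ramsey's theorem once, to find five runs that together exhibit a pumpable pattern. Their reparameterisation and dimension minimisation theorems for monadic second-order logic (MSO) follow with explicit constants.

## 1. Introduction

Trees are finite, ordered, and labelled by a ranked alphabet. We write $|t|$ for the number of nodes of $t$, and $t_v$ for the subtree rooted at $v$.

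A *tree automaton* has a finite set $Q$ of states, some of them accepting, and a finite set of transitions $a(q_1,\dots,q_r)\to q$. Here $a$ is a letter of rank $r$, the states $q_i$ are the *arguments*, and the state $q$ is the *target*.

A *run* $\rho$ on a tree assigns to each node a transition carrying that node's letter. The $i$-th argument at a node must equal the target at its $i$-th child. We write $\rho[v]$ for the target at $v$. The run *ends in* $\rho[\mathrm{root}]$, and is *accepting* if that state is accepting.

In an *ℕ-weighted* automaton $A$, every transition and every accepting state has a positive integer weight. The weight of an accepting run is the product of the weights of the transitions at all nodes and of the state in which it ends. The value $A(t)$ is the sum of the weights of the accepting runs on $t$. Put
$$g(n)=\max_{|t|\le n}A(t).$$
When all weights are 1, this is the growth of the ambiguity.

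Let $m$ be the size of $A$. A transition of rank $r$ has size $r+1$, weights are written in binary, and the alphabet is part of the input. Running times refer to a RAM with words of $\Theta(\log m)$ bits.

> **Theorem 1** (Gallot, Lhote and Nguyễn [GLN, Theorems 1.1 and 2.1]). Unless $A$ is identically zero, either $g(n)=2^{\Theta(n)}$, or $g(n)=\Theta(n^k)$ for some $k\in\mathbb N$. One can decide which case holds in time $O(m^2)$, and compute $k$ in time $O(m^3)$.

The zero case is detected in linear time, and has degree 0 by convention.

### Previous results

For words, the unweighted theorem is due to Weber and Seidl [WS]; see also Allauzen, Mohri and Rastogi [AMR]. Weighted versions appear in [JPB, DFG]. The exponents 2 and 3 are conditionally optimal already for words [DDFMW].

For trees, Seidl [S] characterised finite ambiguity and decided it in cubic time. Caralp, Reynier and Talbot [CRT] extended the characterisation to weighted automata. Paul [P] proved the growth dichotomy for ambiguity, without a decision procedure. To my knowledge, the only previous proof of the whole of Theorem 1 is [GLN, §2], which uses the theorem of [CRT] as a black box.

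### What is new

The contribution is the proof. It differs from that of [GLN] as follows.

| Step | In [GLN] | Here |
|---|---|---|
| Boundedness | Imported from [CRT] and applied to an auxiliary automaton | Proved directly (Lemma 3) |
| Finiteness of the degree | A separate polynomial bound, by induction using "final bridges" | Immediate from the definition |
| Computing the degree | Pumping patterns, a least fixed point and a convergence analysis | One pass over the strongly connected components |
| Detecting patterns | Three tests for heavy cycles and a fourth for barbells | One graph lemma, used twice |
| Effective constant for MSO | An imported algorithm for visibly pushdown automata | An explicit formula |

The main new ingredient is the proof of Lemma 3. The closest argument I know is by Kiefer, Mazowiecki, Ryzhikov and Wiśniewski [KMRW, §3]. For word automata that are chains of one-state components, they obtain a barbell from three runs that change state in disjoint intervals.

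Several ideas are retained from earlier work. Barbells and their pumping come from [WS, S]. The inequalities (P1) and (P2), the telescoping count in Proposition 4, and the trees used for the lower bound come from [GLN]. The product constructions and return edges of Section 5 are adapted from [WS, S, AMR]. Everything we need about these is proved below.

The proof of Theorem 1 cites only two textbook facts.

* **Ramsey's theorem** [R]. For every $c$ there is a computable $L$ such that, whenever the pairs from $\{1,\dots,L\}$ are coloured with $c$ colours, some five elements have all their pairs of the same colour.
* The strongly connected components of a directed graph can be listed in topological order in linear time [T].

## 2. Barbells and potentials

**Removing weights.** Replace each transition of weight $w$ by $w$ parallel copies, regarded as distinct transitions. Ignore the weights of accepting states, which changes $A(t)$ by at most a constant factor. From now on, $A(t)$ is the number of accepting runs. The algorithms will build at most two copies of each transition.

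**Contexts.** A *context* is a tree with one special leaf, the *hole*. A run on a context is defined as on a tree, except that the hole receives a state instead of a transition. It goes *from $p$ to $q$* if it has state $p$ at the hole and $q$ at the root. We write $C[t]$ for the result of plugging $t$ into $C$, and $C^n$ for $n$ copies of $C$ plugged into one another. Runs with matching states compose.

**The graph of an automaton.** A state is *productive* if some run on a tree ends in it. The graph $G(A)$ on $Q$ has an edge from $p$ to $q$ if some transition with target $q$ has $p$ in one argument position and productive states in all the others.

Equivalently, there is a run from $p$ to $q$ on a context whose hole is a child of the root. Every context is a composition of zero or more such contexts. Hence $q$ is reachable from $p$ in $G(A)$ exactly when some context has a run from $p$ to $q$.

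**Trimming.** Delete the unproductive states, and then the states from which no accepting state is reachable. Each time, delete the transitions that mention a deleted state. No accepting run is lost. If no state remains, $A$ is identically zero. Otherwise $A$ is now *trim*: every state is productive and reaches an accepting state. We assume this from now on.

**Definition.** Write $p\Rrightarrow q$, and call this a *barbell*, if a single context $C$ has runs
$$\alpha\text{ from }p\text{ to }p,\qquad \beta\text{ from }p\text{ to }q,\qquad \gamma\text{ from }q\text{ to }q,\qquad\text{with }\alpha\ne\beta.$$

For $p\ne q$, the condition $\alpha\neq\beta$ is automatic, and this is the usual notion. We also allow $p=q$. Then $p\Rrightarrow p$ says that some context has two distinct runs from $p$ to $p$, which is the "heavy cycle" of [GLN].

**Lemma 2.** If $C$ witnesses $p\Rrightarrow q$, then $C^n$ has at least $n$ runs from $p$ to $q$. If $p=q$, it has at least $2^n$.

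*Proof.* For $1\le i\le n$, use $\beta$ on the $i$-th copy of $C$ from the bottom, $\alpha$ on the copies below it, and $\gamma$ on those above it. For $i<j$, the $i$-th and $j$-th runs differ on the $i$-th copy. If $p=q$, choose $\alpha$ or $\beta$ freely on each copy. ∎

**Definition.** A *potential* is a map $d:Q\to\mathbb N$ such that

* **(P1)** $d(q)\ge d(q_1)+\dots+d(q_r)$ for every transition $a(q_1,\dots,q_r)\to q$;
* **(P2)** $d(q)\ge d(p)+1$ whenever $p\Rrightarrow q$.

We show that every potential gives an upper bound on the growth. When no state satisfies $p\Rrightarrow p$, we then construct a potential whose bound is attained.

## 3. The upper bound

Fix a potential $d$. The *profile* of a run $\rho$ is the map $v\mapsto d(\rho[v])$.

Let $W$ be the number of transitions, and let $R$ be the maximum of 1 and their ranks. Let $L$ be given by Ramsey's theorem for $|Q|^3$ colours. Put
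$$\varphi(x)=Wx^R,\qquad B=\underbrace{\varphi\circ\dots\circ\varphi}_{L\text{ times}}\,(1).$$

**Lemma 3 (five runs).** On any tree, at most $B$ runs have the same profile.

*Proof.* Suppose that $\mathcal F$ is a set of more than $B$ runs on $t$, all with the same profile.

*Step 1: runs separate many times along one branch.* Let $N(v)$ be the number of distinct restrictions to $t_v$ of runs in $\mathcal F$. Such a restriction consists of a transition at $v$ and a restriction to the subtree of each child. Thus $N(v)\le\varphi(1)$ if $v$ is a leaf. Otherwise, if $u$ is a child of $v$ with $N(u)$ largest, then
$$N(u)\le N(v)\le\varphi(N(u)).$$

Descend from the root to a leaf, always choosing such a child. Read upwards, $N$ starts at a value at most $\varphi(1)$ and ends at $|\mathcal F|>B$. It must therefore increase strictly at least $L$ times.

So the branch contains nodes $v_1,\dots,v_L$, listed from bottom to top, with $N(v_i)<N(v_i^+)$, where $v_i^+$ is the parent of $v_i$. By the pigeonhole principle, for each $i$ there are runs
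$$\rho_i,\sigma_i\in\mathcal F\quad\text{that agree on }t_{v_i}\text{ but not on }t_{v_i^+}.$$

*Step 2: Ramsey's theorem gives a barbell.* Colour each pair $i<j$ with the triple of states
$$\bigl(\rho_j[v_i],\ \rho_i[v_j],\ \sigma_i[v_j]\bigr).$$
Choose five indices whose pairs all have the same colour $(p,q,q')$, and renumber them $1,\dots,5$ in increasing order. Let $C$ be the context obtained from $t_{v_4}$ by replacing $t_{v_2}$ with the hole. We have the following five runs on $C$.

| Restriction of | State at the hole $v_2$ | State at the root $v_4$ |
|:-:|:-:|:-:|
| $\rho_5$ | $p$ | $p$ |
| $\rho_3$ | $p$ | $q$ |
| $\sigma_3$ | $p$ | $q'$ |
| $\rho_1$ | $q$ | $q$ |
| $\sigma_1$ | $q'$ | $q'$ |

The entry $\sigma_3[v_2]=p$ holds because $\sigma_3$ agrees with $\rho_3$ on $t_{v_3}$. Every other entry is read directly from the colour.

The runs $\rho_3$ and $\sigma_3$ differ at a node of $t_{v_3^+}$ outside $t_{v_3}$. This is a node of $C$ other than the hole. So at least one of these two runs differs from $\rho_5$ on $C$, and the table gives $p\Rrightarrow q$ or $p\Rrightarrow q'$.

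But $p$, $q$ and $q'$ all occur at $v_4$ in runs of $\mathcal F$. Hence $d(p)=d(q)=d(q')$, contradicting (P2). ∎

If there is no barbell at all, then $d=0$ is a potential and all runs on a tree have the same profile. Thus Lemma 3 includes the hard direction of the boundedness theorems of [S, CRT], though with a larger constant than Seidl's.

**Proposition 4.** Let $k=\max_q d(q)$. A tree with $n$ nodes has at most $B(n+1)^k$ runs.

*Proof.* Define the *excess* of a run $\rho$ at $v$ by
$$e(v)=d(\rho[v])-\sum_{u\text{ child of }v}d(\rho[u]).$$
It is nonnegative by (P1). Telescoping gives $d(\rho[v])=\sum_{u\in t_v}e(u)$. So $e$ determines the profile, and the total excess is at most $k$.

We may therefore view $e$ as a multiset of at most $k$ nodes. There are at most $(n+1)^k$ such multisets, and Lemma 3 allows at most $B$ runs for each. ∎

## 4. A potential whose bound is attained

Suppose that no state satisfies $p\Rrightarrow p$. Process the strongly connected components of $G(A)$ in topological order. Give all states of a component $S$ the same value of $d$, namely the maximum of 0 and the following numbers:

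* **(a)** $d(q_1)+\dots+d(q_r)$, for each transition $a(q_1,\dots,q_r)\to q$ with $q\in S$ and all $q_i\notin S$;
* **(b)** $d(p)+1$, for each barbell $p\Rrightarrow q$ with $q\in S$ and $p\notin S$.

The states $q_i$ and $p$ here reach $S$, so they lie in earlier components. Thus $d$ is well defined and finite.

**Proposition 5.**

1. For each state $q$ there are trees $s_{q,n}$ of size $O(n)$, for $n\ge1$, with at least $n^{d(q)}$ runs ending in $q$.
2. The map $d$ is a potential.

*Proof.* (1) Use induction over the components. It suffices to treat one state of each component $S$, since plugging its trees into fixed contexts then treats the others.

If the value on $S$ is 0, use productivity. If it is attained in (a), take $s_{q,n}=a(s_{q_1,n},\dots,s_{q_r,n})$, on which the numbers of runs multiply. If it is attained in (b), with witnessing context $C$, take $s_{q,n}=C^n[s_{p,n}]$ and apply Lemma 2.

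(2) We use the following observation.

> (∗) If a context has two distinct runs from $p$ to $q$, then $p$ and $q$ lie in different components.

Indeed, otherwise we could compose both runs with a run from $q$ back to $p$, and obtain $p\Rrightarrow p$.

For (P2), let $p\Rrightarrow q$. By Lemma 2 with $n=2$, and by (∗), the states $p$ and $q$ lie in different components. So (b) applies.

For (P1), take a transition $a(q_1,\dots,q_r)\to q$. If no argument lies in the component of $q$, then (a) applies. Otherwise some $q_i$ lies in that component. Then $d(q_i)=d(q)$, and it suffices to show that $d(q_j)=0$ for all $j\ne i$.

Suppose that $d(q_j)\ge1$ for some $j\ne i$. By (1), the tree $s_{q_j,2}$ has two runs ending in $q_j$. Replace the $i$-th subtree of $a(s_{q_1,2},\dots,s_{q_r,2})$ by the hole. The resulting context has two runs from $q_i$ to $q$, contradicting (∗). ∎

**Proof of the dichotomy in Theorem 1.** Suppose that $C$ witnesses $p\Rrightarrow p$. Choose a tree $s$ with a run ending in $p$, and a context $D$ with a run from $p$ to an accepting state. By Lemma 2, the tree $D[C^n[s]]$, of size $O(n)$, has at least $2^n$ accepting runs. Since $g$ is nondecreasing and $g(n)\le W^n$, we get $g(n)=2^{\Theta(n)}$.

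If no state satisfies $p\Rrightarrow p$, take the potential just constructed and let $k=d(q)$ be its maximum. Proposition 4 gives $g(n)=O(n^k)$. Choose a context $D$ with a run from $q$ to an accepting state. The trees $D[s_{q,n}]$ have size $O(n)$ and at least $n^k$ accepting runs. Hence $g(n)=\Theta(n^k)$. ∎

## 5. The algorithms

We must test in quadratic time whether $p\Rrightarrow p$ for some $p$, and compute $\Rrightarrow$ and $d$ in cubic time.

**Two copies suffice.** Keep only $\min(w,2)$ copies of each transition of weight $w$. This gives an automaton of size $O(m)$ with the same productive states and the same graph.

It also has the same relation $\Rrightarrow$, and hence the same $d$. Indeed, given witnesses $\alpha,\beta,\gamma$, replace every copy they use by the first copy. If $\alpha$ and $\beta$ become equal, they used different copies of one transition at some node. Let $\beta$ use the second copy there.

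**Building graphs.** The productive states of any automaton can be found in linear time by the usual propagation. Each transition keeps a count of its argument positions not yet known to be productive. When the count is zero, its target is declared productive. Each newly productive state decrements the counts at its occurrences.

The final counts give the edges of the graph. A transition with count 0 contributes an edge from each argument. One with count 1 contributes an edge from its unproductive argument. The others contribute nothing. So building the graph and trimming both take linear time.

**Lemma 6.** Let $G$ be a directed graph, and let $\pi$ be a given map on its vertices that sends edges to edges and satisfies $\pi\circ\pi=\pi$. In linear time, one can find all vertices $x$ from which $\pi(x)$ is reachable.

*Proof.* Add a *return edge* from $\pi(y)$ to $y$ for every vertex $y$, and compute the strongly connected components. We claim that $x$ reaches $\pi(x)$ in $G$ exactly when these two vertices now lie in the same component.

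The forward implication is clear. Conversely, take a walk from $x$ to $\pi(x)$ in the enlarged graph. If it uses a return edge, let the first one start at $\pi(y)$. Apply $\pi$ to the part of the walk from that point on. The endpoints $\pi(y)$ and $\pi(x)$ stay fixed, edges of $G$ become edges of $G$, and each return edge collapses to a vertex. We obtain a walk from $x$ to $\pi(x)$ in $G$. ∎

We apply this lemma to the graphs of two product automata, which we do not trim.

**Barbells with $p\ne q$, in cubic time.** Let $A^3$ have state set $Q^3$, and one componentwise transition for each triple of transitions with the same letter. It has size $O(m^3)$, and its runs are the triples of runs of $A$. So, for $p\ne q$,
$$p\Rrightarrow q\iff (p,p,q)\text{ reaches }(p,q,q)\text{ in }G(A^3).$$
Apply Lemma 6 with $\pi(x,y,z)=(x,z,z)$. This map sends edges to edges, because we can replace the second run of a triple by the third.

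**Barbells with $p=q$, in quadratic time.** Let $A'$ have state set $Q^2\times\{0,1\}$, and call a state *flagged* if its last coordinate is 1. For each pair $\tau,\tau'$ of transitions with the same letter, include their componentwise product with each of these choices of flags:

* nothing is flagged;
* the target and exactly one argument position are flagged;
* only the target is flagged, provided that $\tau\ne\tau'$.

A pair of rank $r$ contributes size at most $(r+2)(r+1)$. This is at most twice the product of the sizes of $\tau$ and $\tau'$, so $A'$ has size $O(m^2)$.

A run of $A'$ on a context is exactly a pair of runs of $A$, together with either no flags or one flagged path. This path goes from the root either to the hole or to a node where the two runs use different transitions. Therefore
$$p\Rrightarrow p\iff (p,p,0)\text{ reaches }(p,p,1)\text{ in }G(A').$$
Apply Lemma 6 with $\pi(x,y,b)=(x,y,1)$. This map sends edges to edges, because we can keep the pair of runs and flag just the path to the hole. By Section 4, this decides between exponential and polynomial growth in time $O(m^2)$.

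**The degree.** Once $\Rrightarrow$ is known, evaluating (a) and (b) takes $O(m+|Q|^2)$ additions and comparisons in total. By induction, the value on the $i$-th component is at most $(R+1)^i$. So every number fits in $O(m)$ words, and $k=\max d$ is computed in time $O(m^3)$.

This completes the proof of Theorem 1. ∎

## 6. The consequences for MSO

The applications in [GLN] use structural information beyond the value of $k$. Our proof supplies it too. The deductions below follow [GLN, §§3–4], which extend Bojańczyk's results on words [B].

A *result* of an MSO formula $F(X_1,\dots,X_\ell)$ on a tree is a tuple of sets of nodes satisfying $F$. An *MSO set interpretation* maps a tree to a structure whose elements are the results of such a formula, its domain formula, and whose relations are MSO-definable. A *$k$-dimensional MSO interpretation* is defined likewise, except that its elements form a definable subset of $\{1,\dots,K\}\times\mathrm{nodes}(t)^k$, for a constant $K$.

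**Corollary 7** ([GLN, Theorems 1.3 and 1.5]). The number of results of $F$ grows either exponentially or polynomially, and the case and the degree $k$ are computable. In the polynomial case, one can compute:

1. a constant $K$, and an MSO formula defining a map from results to $k$-tuples of nodes whose fibres have size at most $K$ on every tree;
2. for each MSO set interpretation with domain formula $F$, a $k$-dimensional MSO interpretation with isomorphic outputs.

*Proof.* We use the classical theorem of Thatcher and Wright [TW]: one can compute a bottom-up deterministic automaton that accepts a tree, marked with a vector in $\{0,1\}^\ell$ at each node, exactly when the marks encode a result of $F$.

Erase the marks from the letters of its transitions, keeping the transitions distinct, and trim. If nothing remains, $F$ has no results and the claims are trivial. Otherwise, the accepting runs on $t$ correspond bijectively to the results on $t$, so Theorem 1 gives the first assertion.

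(1) Take the potential of Section 4. Given a result, let $e$ be the excess of its run. Map the result to the unique $k$-tuple, sorted in preorder, in which each non-root node $v$ occurs exactly $e(v)$ times and the root fills the remaining places.

This map is MSO-definable. One can quantify over the run using one set per transition, and $e(v)$ depends only on the transition at $v$. The tuple determines $e$ except for $e(\mathrm{root})\in\{0,\dots,k\}$. By Lemma 3, we can take $K=(k+1)B$.

(2) Order the results lexicographically by their marks, read in preorder. This order is MSO-definable. So, for each $j\le K$, an MSO formula expresses that $\vec X$ is the $j$-th result in the fibre of $\vec z$. Name this result $(j,\vec z)$. Each output relation is then defined on names by quantifying over the results they name. ∎
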